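\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\cP{\mathcal P}
\def\cO{\mathcal O}
\def\bZ{\mathbb Z}
\def\bQ{\mathbb Q}
\def\bF{\mathbb F}
\def\bP{\mathbb P}
\def\bG{\mathbb G}
\def\dP{\delta_{\mathcal P}}
\def\ra{\rightarrow}

\begin{document}

\title{Nonlinear arithmetic partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the rings of all arithmetic partial differential equations in several primes, as defined by Buium and Simanca, and prove a local-global principle for them. On curves of genus at least $2$, and on varieties with ample cotangent bundle, the equations at the different primes can be prescribed independently to any precision. The ring of such a curve nevertheless determines it over $\bQ$. On abelian schemes every equation is a power series in linear ones, and on Fermat surfaces every equation is constant. We also determine which projective schemes carry equations with a Dirac decomposition, and which weights carry modular forms in several primes.
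\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main concepts and results}
In Buium's theory of arithmetic differential equations \cite{char,book}, a Fermat quotient operator $\delta_p$ replaces the derivative. Buium and Simanca \cite{laplace} extended the theory to a finite set of primes $\cP=\{p_1,\ldots,p_d\}$, $d\geq 2$. Let $X$ be a smooth scheme over $\bZ_{(\cP)}$ with a section $P$. An arithmetic PDE on $X$, or {\it $\dP$-function}, is a family $(f_1,\ldots,f_d)$, where $f_k$ is a $p_k$-adic function on a jet space of $X$. The members of the family are tied together by {\it analytic continuation along $P$}: they must all have the same Taylor series at $P$, with rational coefficients.

The linear equations on one dimensional groups, the {\it $\dP$-characters}, were classified in \cite{laplace}. They are generated by the arithmetic Laplacians. The nonlinear theory was left open. In particular, Remark 4.3 of that paper asks whether every curve of genus at least $2$ has a nonconstant $\dP$-function, and whether it has one with a Dirac decomposition. Remark 4.4 asks about the existence and structure of $\dP$-modular forms. Borger and Buium \cite{forms} later interpreted the Laplacians as primitives of global $1$-forms, and the development of the theory appears as Problem 3.7 in \cite{calc}. (The PDEs of Buium and Miller \cite{BM} are of another kind, having several directions at a single prime.)

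This paper is about the full ring of $\dP$-functions. Our starting point is a local-global principle (Theorem \ref{LG}). The $\dP$-functions provide local coordinates on the jet space at $P$ if, and only if, the functions of the one prime theory do so for each $p_k$. When this happens, the $\dP$-functions are dense among all families $(f_1,\ldots,f_d)$. We then find three kinds of behavior.

The first is {\it flexibility}. We prove that if the reduction mod $p$ of a smooth projective scheme has ample cotangent bundle, then its $p$-jet spaces of large order are affine (Theorem \ref{affine}). For curves this is a theorem of Buium \cite{pjets}. In higher dimension, Miller and Morrow \cite[Theorem C]{MM} obtain affineness in all positive orders when $X$ contains a smooth curve of genus $g\geq2$ with $p>2g\dim(X)^2$. We need neither the curve nor a condition on $p$. The $\dP$-functions on such schemes are therefore dense. They still carry global information: for a curve of genus at least $2$, their $\dP$-ring determines the curve over $\bQ$, and also the point $P$ (Theorem \ref{torelli}).

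The second is {\it linearity}. On an abelian scheme, every $\dP$-function is a power series in $\dP$-characters (Theorem \ref{abelian}). On an ordinary elliptic curve the arithmetic Laplacian thus accounts for all equations, linear or not. The closest earlier result is that of Buium and Saha \cite{BSa}, for one prime, dimension one and order one. For a smooth subscheme of an abelian scheme and a general point $P$, we determine the ring up to completion. It is flexible along the base of the Ueno fibration and linear along the fibers (Theorem \ref{ueno}).

The third is {\it triviality}. On a Fermat surface all $\dP$-functions, and even all $\delta_p$-functions, are constant (Theorem \ref{fermat}). So the trichotomy for curves does not extend according to Kodaira dimension.

For an arbitrary smooth projective $X$, we show that a Dirac decomposition forces a $\dP$-function to be a sum of Frobenius twists of abelian integrals. A nonconstant one exists exactly when $X$ has a nonzero regular $1$-form (Theorem \ref{dirac}). Both questions of \cite[Remark 4.3]{laplace} therefore have positive answers. Finally, $\dP$-modular forms of a given weight exist exactly when the weight satisfies a parity condition, and they are then dense (Theorem \ref{modular}). We do not determine the ring of $\dP$-functions of every projective scheme; see \S 4.

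\subsection{Analytic analogues}
There are transcendental entire functions all of whose derivatives take algebraic values at algebraic points \cite{faber}. They are built by correcting one value at a time. Our local-global principle uses the same elementary device, with weak approximation at $p_1,\ldots,p_d$ supplying the corrections.

The device applies only when there are enough functions to start with. The generic fiber of the first $p$-jet space is a tube in $X\times X$ around the graph of Frobenius, and Theorem \ref{affine} says that certain tubes of this kind behave like Stein manifolds. Theorem \ref{abelian} parallels the fact that holomorphic functions on a connected commutative complex Lie group factor through its additive and multiplicative characters. Theorem \ref{fermat} parallels the constancy of holomorphic functions near an ample curve on a surface.

\subsection{$p$-adic notation}
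We write $A_0=\bZ_{(\cP)}=\bigcap_k\bZ_{(p_k)}$, and assume $d\geq2$ throughout. Orders $r$ and indices $i$ lie in $\bZ_+^d$, which has the product order. We put $e=(1,\ldots,1)$ and $\phi^i=\phi_{p_1}^{i_1}\cdots\phi_{p_d}^{i_d}$, where $\phi_p(x)=x^p+p\delta_px$. ``For large $r$'' means for all $r$ above some fixed element of $\bZ_+^d$.

When one prime $p$ is fixed, we write $\delta$, $\phi$ for $\delta_p$, $\phi_p$, and set $W=W(\overline{\bF}_p)$ and $K=W[1/p]$. A bar on a scheme or a function denotes reduction mod $p$, a hat on a scheme denotes $p$-adic completion, and $F$ is the Frobenius. Smooth schemes over $A_0$, $\bZ_p$ or $W$ are assumed quasi-projective, with geometrically connected fibers.

\subsection{Structure of the paper}
In \S 2 we recall the definitions and prove three lemmas. The theorems are stated and proved in \S 3, one class of schemes at a time. Remarks and questions are collected in \S 4.

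\section{Main concepts}

\subsection{$p$-jet spaces}\label{pj}
Let $Y$ be smooth over $V=\bZ_p$ or $V=W$, with a section $P$. Its $p$-jet spaces $J^s(Y)=J^s_p(Y)$ are smooth $p$-adic formal schemes, and $P$ has a canonical lift $P^s$ to $J^s(Y)$. We use the following standard facts \cite{book,borger,BPS}.

\begin{enumerate}
\item[(J1)] The functor $J^s$ commutes with products and with the extension $\bZ_p\ra W$. For $Y'\ra Y$ \'etale, $J^s(Y')=J^s(Y)\times_{\widehat Y}\widehat{Y'}$. If $V=\bZ_p$, then $\overline{J^s(Y)}(R)=Y(W_{s+1}(R))$ for $\bF_p$-algebras $R$, where $W_{s+1}$ denotes Witt vectors of length $s+1$. In either case $\overline{J^s(Y)}\ra\overline{J^{s-1}(Y)}$ is a torsor under the pullback of $F^{s*}T_{\overline Y}$.

\item[(J2)] If $U$ is affine with \'etale coordinates $T$, then $\cO(J^s(U))$ is the $p$-adic completion of $\cO(U)[\delta T,\ldots,\delta^sT]$. Taking $T$ to vanish at $P$, we get the {\it expansion} map $\cO(J^s(Y))\ra V[[T,\delta T,\ldots,\delta^sT]]$. It is injective, as is its analogue on the special fiber.

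\item[(J3)] The operator $\phi^j$ induces a map $\pi_j$ from $J^s(Y)$ to the $j$-th Frobenius twist of $\widehat Y$. If $V=\bZ_p$ this twist is $\widehat Y$, and $\overline\pi_j=F^j\circ\overline\pi_0$.
\end{enumerate}

The difference $\phi^jT-p^j\delta^jT$ is a polynomial in $T,\ldots,\delta^{j-1}T$ without constant term. After inverting $p$, we may therefore write expansions in the variables $T,\phi T,\ldots,\phi^sT$. For the same reason $(\pi_0,\ldots,\pi_s)$ is \'etale on generic fibers. So a differential operator on the target of $\pi_j$ acts on functions on $J^s(Y)$, once $p$ is inverted. For derivations these are the conjugate operators of \cite{book,forms}; a rigid analytic viewpoint on jet spaces is also used in \cite{DS}.

In particular, expand a function on a product $J\times J'$ of jet spaces in the variables of $J'$. Its coefficients are restrictions of derivatives, so they lie in $\cO(J)[1/p]$. We call them the {\it slices} of the function.

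\begin{lemma}\label{descent}
Let $U\subset Y$ be an affine open set containing $P$. If the expansion of $g\in\cO(J^s(U))[1/p]$ involves only $\phi^jT$, then $g=\phi^j(h)$ with $h\in\cO(\widehat U)[1/p]$.
\end{lemma}

{\it Proof}. We may assume that $g\in\cO(J^s(U))$. Write its expansion as $\phi^j(H)$, with $H$ a series in $T$. Setting $\delta T=\cdots=\delta^sT=0$ turns $\phi^jT$ into $T^{p^j}$, so $H$ has coefficients in $V$. Hence $\overline g$ has expansion $\overline H^{p^j}$. By (J2), $\overline g$ comes from $\cO(\overline U)$.

On a smooth variety over a perfect field of characteristic $p$, a function with zero differential is a $p$-th power. Applying this $j$ times gives $\overline g=\overline h_0^{p^j}$ with $h_0\in\cO(U)$. Now $(g-\phi^jh_0)/p$ satisfies the same hypothesis as $g$. Iterating, we get $g=\phi^j(\sum p^nh_n)$. \qed

\medskip
The next lemma is a form of Buium's computation of sections of $\delta$-line bundles on the projective line \cite{book}. We include a proof.

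\begin{lemma}\label{line}
Let $E_0,\ldots,E_s$ be vector bundles on $\bP^1_W$. Then
$$H^0\Big(J^s(\bP^1),\bigotimes_j\pi_j^*E_j\Big)[1/p]=\bigotimes_jH^0(\bP^1_K,E_j).$$
\end{lemma}

{\it Proof}. The $E_j$ split over $K$, so we may take $E_j=\cO(b_j)$. By (J1), $\overline{J^s(\bP^1)}$ is a tower of torsors under pullbacks of $\cO(2p^j)$. Let $h_j(b)$ be the dimension of the space of sections of the pullback of $\cO(b)$ to the $j$-th stage. Then $h_j(b)\leq\sum_{a\geq0}h_{j-1}(b-2ap^j)$. By induction, $h_j(b)$ is finite, and is zero for $b<0$. It follows that the left hand side $M$ of our equality is finite dimensional.

Embed $M$ in $K[[x_0,\ldots,x_s]]$ by expansion, where $x$ is the affine coordinate and $x_j=\phi^jx$. The operators $x\partial_x$ and $x^2\partial_x-bx$ act on the sheaf $\cO(b)$. Hence $M$ is stable under $x_j\partial_{x_j}$ and $x_j^2\partial_{x_j}-b_jx_j$. The first operators show that $M$ is spanned by finitely many monomials. The second show that if $M\neq0$, the largest exponent of $x_j$ that occurs is $b_j$. So $M$ is contained in the right hand side, and the other inclusion is clear. \qed

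\subsection{$\dP$-functions}
Let $X$ be smooth over $A_0$, with a section $P$. Since $A_0$ is semilocal, $P$ has an affine neighborhood in which it is cut out by \'etale coordinates $T$. Thus every section is uniform in the sense of \cite{laplace}. Put $T_i=\phi^iT$, and
$$\mathcal F^r(X)=\bQ[[\delta_{\cP}^iT:i\leq r]]=\bQ[[T_i:i\leq r]].$$

A {\it $k$-line} is a maximal subset of $\{i\leq r\}$ on which only $i_k$ varies. Let $N_k$ be the number of $k$-lines. The ring of functions on the $p_k$-adic completion of the $\dP$-jet space of order $r$ is
\begin{equation}\label{rows}
B^r_k(X)=\cO\big(J^{r_k}_{p_k}(X)^{N_k}\big).
\end{equation}
There is one factor for each $k$-line, and its variables are the $T_i$ with $i$ on that line. For affine $X$ this follows from the universal property, since the other primes are invertible; cf. \cite[Lemma 2.21]{laplace}. For general $X$, the space of \cite{laplace} is glued from an affine cover $\{X_j\}$, and its completion is $\bigcup_jJ^{r_k}_{p_k}(X_j)^{N_k}$. The complement of this open set in the full product has codimension at least $2$ in the special fiber, so the functions are the same; cf. the proof of \cite[Proposition 2.22]{laplace}.

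The space $B^r_k(X)[1/p_k]$ is a Banach space with unit ball $B^r_k(X)$. The coefficients of the expansion at the canonical lift $P^r$ are continuous linear forms on it.

\begin{definition}[\cite{laplace}]
A {\it $\dP$-function of order $r$, continued along $P$}, is a family $f=(f_k)\in\prod_kB^r_k(X)$ whose members all have the same expansion $f_0\in\mathcal F^r(X)$. We denote the ring of these families by $R^r(X)$; it is the ring $\cO^r_{P,\cP}(X)$ of loc.~cit. If $X$ is a group scheme and $P=0$, an additive $\dP$-function is a {\it $\dP$-character}.
\end{definition}

In the variables $\delta_{\cP}^iT$, the coefficients of $f_0$ lie automatically in $A_0$. The map $f\mapsto f_0$ is injective. We write $\widehat R^r(X)$ for the closure of $\bQ\otimes R^r(X)$ in $\mathcal F^r(X)$, for the topology of the maximal ideal. The union $R^\infty(X)$ of the $R^r(X)$ is a $\dP$-ring.

\begin{definition}
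We say that $X$ has {\it enough $\delta_p$-functions of order $s$ at $P$} if the differentials of the elements of $\cO(J^s_p(X))$ span the cotangent space of the generic fiber at $P^s$.
\end{definition}

\subsection{Simultaneous approximation}

\begin{lemma}\label{approx}
For $k=1,\ldots,d$, let $V_k$ be a Banach space over $\bQ_{p_k}$, and let $\lambda_{k,1},\lambda_{k,2},\ldots$ be linearly independent continuous linear forms on $V_k$. Consider the families $(v_k)$ such that, for every $n$, the values $\lambda_{1,n}(v_1),\ldots,\lambda_{d,n}(v_d)$ are one and the same rational number. These families are dense in $\prod V_k$.
\end{lemma}

{\it Proof}. By independence, there is $u_{k,n}\in V_k$ with $\lambda_{k,n}(u_{k,n})=1$ and $\lambda_{k,m}(u_{k,n})=0$ for $m<n$. Start with any family $(v_k)$ and any $\epsilon>0$. At step $n$, replace $v_k$ by
$$v_k+(a_n-\lambda_{k,n}(v_k))\,u_{k,n}.$$
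Here $a_n\in\bQ$ is chosen, by weak approximation, so that all $d$ corrections have norm less than $2^{-n}\epsilon$. This step gives $\lambda_{k,n}$ the value $a_n$ and leaves the earlier values unchanged. The limit family has the required property, and is within $\epsilon$ of the initial one. \qed

\section{Main results}

\subsection{The local-global principle}
Let $X$ be smooth over $A_0$, with a section $P$.

\begin{theorem}\label{LG}
For $r\in\bZ_+^d$ the following are equivalent:
\begin{enumerate}
\item For each $k$, $X$ has enough $\delta_{p_k}$-functions of order $r_k$ at $P$.
\item $\widehat R^r(X)=\mathcal F^r(X)$.
\end{enumerate}
If they hold, then $R^r(X)$ is dense in $\prod_kB^r_k(X)$, and its $p_k$-adic completion is $B^r_k(X)$.

They do hold if every $J^{r_k}_{p_k}(X)$ is affine. In that case, the families that can be continued along all sections of $X$ at once are already dense.
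\end{theorem}

{\it Proof}. Assume (1). By (\ref{rows}), the algebra $V_k=B^r_k(X)[1/p_k]$ contains local coordinates at $P^r$. So every finite part of an expansion is realized in $V_k$. This says that the coefficients of the monomials in the $T_i$ are linearly independent forms on $V_k$. Since $B^r_k(X)$ is open in $V_k$, Lemma \ref{approx} gives the density.

Let $\mathfrak m$ be the maximal ideal of $\mathcal F^r(X)$. By density, the image of $R^r(X)$ in $\mathcal F^r(X)/\mathfrak m^n$ spans this space after extension of scalars to $\bQ_{p_1}$. It therefore spans it over $\bQ$, which proves (2).

The map $R^r(X)/p_k^n\ra B^r_k(X)/p_k^n$ is surjective, again by density. It is injective because $p_k$ is a unit in $B^r_l(X)$ for $l\neq k$: if $p_k^n$ divides $f_k$, then $f/p_k^n$ is a $\dP$-function.

Conversely, (2) implies (1) on restricting the functions $f_k$ to one factor of (\ref{rows}).

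If the jet spaces are affine, then $V_k$ is the affinoid algebra of a smooth space. By the Chinese remainder theorem, finite parts of the expansions at finitely many distinct points can be prescribed arbitrarily. The set $X(A_0)$ is countable, so Lemma \ref{approx} applies to the coefficients at all sections together. \qed

\subsection{Ample cotangent bundles and curves of higher genus}

\begin{theorem}\label{affine}
Let $p$ be any prime, and let $X$ be smooth and projective over $\bZ_p$, with $\Omega^1_{\overline X}$ ample. Then $J^s(X)$ is affine for all large $s$. If $X$ is a curve, this holds for all $s\geq1$.
\end{theorem}

\begin{corollary}\label{dense}
Let $X$ be smooth and projective over $A_0$, with a section, and with ample cotangent bundle on every closed fiber. Then all the conclusions of Theorem \ref{LG} hold for large $r$. For a curve of genus at least $2$ they hold for every $r\geq e$.
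\end{corollary}

The bound $r\geq e$ is sharp: if $r_k=0$ then $B^r_k(X)=\bZ_{p_k}$, so $R^r(X)=A_0$.

The statement of Theorem \ref{affine} for curves is Buium's \cite{pjets}. Claims 1 and 2 below are of the kind used by Martin-Deschamps \cite{MD}, and Gillet and R\"ossler \cite{GR} study a similar tower over function fields. What ends the tower here is the differential of Witt vectors introduced by Serre \cite{serre}.

\medskip
{\it Proof of Theorem \ref{affine}}. Put $Y_s=\overline{J^s(X)}\otimes\overline{\bF}_p$. The maps $Y_{s+1}\ra Y_s$ are affine, so it suffices to show that some $Y_s$ is affine.

\medskip
\noindent{\it Claim 1. Let $Y$ be projective over an affine $\overline{\bF}_p$-scheme $S$ of finite type. Let $Y'\ra Y$ be a torsor under a vector bundle $M$ whose dual is ample on the fibers of $Y\ra S$. Then $Y'$ is projective over an affine scheme of finite type. If $S$ is a point, the union of the complete curves in $Y'$ is closed and complete.}

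The affine functions on the fibers of $Y'\ra Y$ form an extension $0\ra\cO\ra E\ra M^\vee\ra0$. We have $Y'=\bP(E)\setminus D$, where $D=\bP(M^\vee)$ and $\cO(D)=\cO(1)$ is ample on $D$. For large $m$, the group $H^1(D,\cO(mD))$ vanishes, so
$$H^1(\bP(E),\cO((m-1)D))\ra H^1(\bP(E),\cO(mD))$$
is surjective. These are Noetherian modules, so the map is eventually bijective. Sections of $\cO(mD)$ on $D$ then lift, and $\cO(mD)$ is globally generated. It defines $u:\bP(E)\ra\bP^N_S$, with $D$ the preimage of a hyperplane. Thus $Y'\ra\mathbb A^N_S$ is projective.

The points over which $u$ has a fiber of positive dimension form a closed set. This set misses the hyperplane, because $u$ is finite on $D$. If $S$ is a point, the set is therefore finite. Complete curves in $Y'$ lie in fibers of $u$, and the claim follows.

\medskip
A complete subscheme of $Y_{s-1}$ is finite over $Y_0$, so the pullback of $F^{s*}\Omega^1_{\overline X}$ to it is ample. By (J1), Claim 1 and induction, each $Y_s$ is projective over an affine scheme. Let $Z_s$ be the union of the complete curves in $Y_s$. It lies over $Z_{s-1}$. Applying Claim 1 to the torsor restricted to $Z_{s-1}$, we see inductively that $Z_s$ is closed and complete, hence finite over $Z_{s-1}$. If $Z_s$ is empty, then $Y_s$ is finite over an affine scheme, and we are done.

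Suppose that no $Z_s$ is empty. For fixed $s$, the images of the $Z_t$ in $Z_s$ decrease with $t$, and stabilize to a closed set $Z_s'$ of positive dimension. The maps $Z'_{s+1}\ra Z'_s$ are finite and surjective. So there are irreducible complete curves $C_s\subset Y_s$, with $C_{s+1}$ mapping onto $C_s$.

\medskip
\noindent{\it Claim 2. The map $C_{s+1}\ra C_s$ is purely inseparable.}

Otherwise some smooth complete curve, finite over $C_s$, has two distinct lifts to $Y_{s+1}$. Their difference is a nonzero section of the pullback of $F^{(s+1)*}T_{\overline X}$. This is impossible, since the dual of that bundle is ample.

\medskip
Hence the normalizations of the $C_s$ all have the same genus $g$. Fix $s$. Let $C$ be the normalization of $C_s$, and let $\nu:C\ra\overline X$ be its projection, which is nonconstant.

\medskip
\noindent{\it Claim 3. There is a nonzero map $(F^s\nu)^*\Omega^1_{\overline X}\ra\Omega^1_C$.}

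By (J1), the map $C\ra Y_s$ is given by a homomorphism $w:\nu^{-1}\cO_X\ra W_{s+1}(\cO_C)$. Serre's map
$$D_s:W_{s+1}(\cO_C)\ra\Omega^1_C,\qquad D_s(a_0,\ldots,a_s)=\sum_ja_j^{p^{s-j}-1}da_j,$$
is additive and satisfies $D_s(ab)=a_0^{p^s}D_sb+b_0^{p^s}D_sa$. So $D_s\circ w$ is a derivation of $\cO_{\overline X}$ along $F^s\nu$, and it defines a map as in the claim.

The Cartier operator sends $D_s(a_0,\ldots,a_s)$ to $D_{s-1}(a_0,\ldots,a_{s-1})$. Hence $D_sa=0$ forces all $da_j=0$. The Witt components of the local sections of $\cO_X$ generate the structure sheaf of $Y_s$. Since $C\ra C_s$ is birational, their differentials cannot all vanish on $C$. This proves the claim.

\medskip
Choose an ample line bundle $L$ on $\overline X$, and $m$ such that ${\rm Sym}^m\Omega^1_{\overline X}\otimes L^{-1}$ is globally generated. The image of the map in Claim 3 is a line bundle $L'$, and
$$p^s\leq\deg(F^s\nu)^*L\leq m\deg L'\leq m(2g-2).$$
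This fails for large $s$, and the first assertion follows.

Now let $X$ be a curve of genus $g\geq2$. A complete curve in $Y_1$ has geometric genus $g$ by Claim 2. Claim 3 then gives $p(2g-2)\leq2g-2$, which is absurd. So $Z_1$ is empty. \qed

\medskip
Density might suggest that analytic continuation retains nothing beyond the $p_k$-adic data. In fact it retains the curve over $\bQ$.

\begin{theorem}\label{torelli}
Let $(X,P)$ and $(X',P')$ be smooth projective curves of genus at least $2$ over $A_0$, with sections. Let $\theta:R^\infty(X')\ra R^\infty(X)$ be an isomorphism of $\dP$-rings that carries $R^r(X')$ onto $R^r(X)$ for every $r$. Then $\theta$ is induced by an isomorphism $X\ra X'$ over $A_0$ taking $P$ to $P'$.
\end{theorem}

{\it Proof}. Let $r\geq e$. By Corollary \ref{dense}, the $p_k$-adic completion of $\theta$ is an isomorphism $B_k^r(X')\ra B^r_k(X)$. Let $u_k$ be the corresponding isomorphism of affine formal schemes, and put $Q_k=u_k(P^r)$. For $f\in R^r(X')$, the value $f_k(Q_k)$ is the constant term of $\theta(f)_0$. It is thus a rational number independent of $k$.

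Suppose that $Q_1\neq P'^r$. The coefficients of the expansion at $P'^r$ are then still independent on the hyperplane $V_1\subset B_1^r(X')[1/p_1]$ of functions vanishing at $Q_1$. Apply Lemma \ref{approx} with this $V_1$, and with the full spaces for $k>1$. We get a $\dP$-function $f$ close to $(0,1,\ldots,1)$ with $f_1(Q_1)=0$. Then $f_2(Q_2)\neq0$, a contradiction. So $Q_1=P'^r$.

It follows that $\theta$ preserves orders of vanishing at the base points. By Theorem \ref{LG}(2), it extends to continuous isomorphisms $\mathcal F^r(X')\ra\mathcal F^r(X)$, compatible with the inclusions and with the $\phi_{p_l}$. Let $S$ be the image of a coordinate $T'$ at $P'$. Both $T'$ and $\phi_{p_l}T'$ lie in $\mathcal F^e(X')$, so both $S$ and $\phi_{p_l}S$ lie in $\mathcal F^e(X)$. Hence $S$ involves no $T_i$ with $i_l=1$. As this holds for every $l$, we have $S\in\bQ[[T]]$.

Take $r=e$, and let $J$ be the source of $u_1$. Let $v:J\ra\widehat{X'}$ be $u_1$ followed by the projection of index $0$. The expansion of $v$ is $S$. So the two maps $J\times_{\widehat X}J\ra\widehat{X'}$ induced by $v$ agree on the formal neighborhood of a point. Their source is smooth with irreducible special fiber, so they are equal. Therefore $v$ descends to $\widehat X$, and it algebraizes to a morphism $X_{\bZ_{p_1}}\ra X'_{\bZ_{p_1}}$.

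On generic fibers, the graph of this morphism is the Zariski closure of the formal arc $(T,S(T))$. The arc is defined over $\bQ$, and hence so is the morphism. The same construction for $\theta^{-1}$ gives its inverse. By uniqueness of smooth projective models, this isomorphism extends over $A_0$. It induces $\theta$, because it does so on expansions. \qed

\subsection{Abelian schemes}
Let $A$ be an abelian scheme over $A_0$, and $P=0$. If $\ell$ is the logarithm of its formal group, then $z=(\phi^i\ell)_{i\leq r}$ is a system of coordinates for $\mathcal F^r(A)$. A $\dP$-function is a $\dP$-character exactly when its expansion is a linear form in $z$. Let $\psi=(\psi_1,\ldots,\psi_m)$ be $\dP$-characters that form a basis for the $\bQ$-span $\Lambda$ of all those of order $r$. Write $A_0\langle\psi\rangle$ for the ring of power series in $\psi$ whose coefficients lie in $A_0$ and tend to $0$ $p_k$-adically for every $k$.

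\begin{theorem}\label{abelian}
We have $\widehat R^r(A)=\bQ[[\psi]]$. More precisely, there is an integer $n\geq1$, depending only on $A$ and $r$, such that
$$[n]^*R^r(A)\subset A_0\langle\psi\rangle\subset R^r(A).$$
\end{theorem}

For an elliptic curve $E$ with ordinary reduction at the primes of $\cP$, \cite[Theorem 3.8]{laplace} says that every $\dP$-character is an $A_0$-linear combination of the twists $\phi^i\psi^{2e}_E$ of the arithmetic Laplacian. We obtain:

\begin{corollary}
Every $\dP$-function on such a curve $E$ is a power series in finitely many of the $\phi^i\psi_E^{2e}$.
\end{corollary}

The proof rests on a statement about one prime.

\begin{lemma}\label{linear}
Let $A'$ be an abelian scheme over $\bZ_p$ or $W$, and $G=J^s(A')$. Let $f\in\cO(G)$, and let $f^{(m)}$ be the part of degree $m$ of its expansion in logarithmic coordinates. Then $f^{(1)}$ is the expansion of an element of $\cO(G)[1/p]$.
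\end{lemma}

{\it Proof}. Put $q=p^s$. By (J1), $q$ kills the kernel of $\overline G\ra\overline{A'}$. So multiplication by $q$ on $\overline G$ factors through the complete variety $\overline{A'}$. Let $\Phi$ be a function on $G^n$ that vanishes whenever one of its arguments is $0$. Then $\Phi(qx_1,x_2,\ldots,x_n)$ is independent of $x_1$ modulo $p$, and hence is divisible by $p$. The quotient again vanishes whenever an argument is $0$. Treating the variables in turn, we find that $p^n$ divides $\Phi(qx_1,\ldots,qx_n)$.

Apply this to $\Phi=\sum_{I\subset\{1,\ldots,n\}}(-1)^{n-|I|}f(\sum_{j\in I}x_j)$, and restrict to the diagonal. We get
$$g_n(x):=\sum_{j=0}^n(-1)^{n-j}\binom njf(jqx)\in p^n\cO(G).$$
So $g=\sum_{n\geq1}(-1)^{n-1}g_n/n$ converges in $\cO(G)$.

Let $\Delta$ be the forward difference operator on polynomials in $a$. The part of degree $m$ of $g_n$ is $q^mf^{(m)}\cdot\Delta^n(a^m)|_{a=0}$. Since $\sum(-1)^{n-1}\Delta^n/n=d/da$, the expansion of $g$ is $qf^{(1)}$. \qed

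\medskip
{\it Proof of Theorem \ref{abelian}}. Apply Lemma \ref{linear} to $A^{N_k}$ for each $k$. It shows that the linear part of any element of $\bQ\otimes R^r(A)$ lies in $\Lambda$. The derivations $\partial/\partial z_\nu$ are invariant vector fields, so they preserve $\bQ\otimes R^r(A)$. Thus, for $f\in R^r(A)$ and $j\geq1$, every partial derivative of order $j-1$ of the form $f_0^{(j)}$ lies in $\Lambda$.

Let $v$ be a vector annihilated by $\Lambda$. Then $\partial_vf_0^{(j)}$ is a form of degree $j-1$ whose derivatives of order $j-1$ all vanish, so it is zero. Therefore $f_0=H(\psi)$ for a power series $H$ over $\bQ$. This proves the first assertion.

The variables $t=(\delta_{\cP}^iT)$ are power series $t(z)$ without constant term, and they converge near $0$ at each $p_k$. So $t(Mz)$ has coefficients in $A_0$ when $M$ is a high power of $p_1\cdots p_d$. Complete $\psi$ to a basis of the linear forms in $z$, and enlarge $M$ to absorb this change of basis. Since $f_0\in A_0[[t]]$, we get $H(M\psi)\in A_0[[\psi]]$. For $n=Mp_1\cdots p_d$, it follows that $[n]^*f=H(n\psi)$ lies in $A_0\langle\psi\rangle$. The second inclusion holds because the rings $B^r_k(A)$ are complete. \qed

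\subsection{Subschemes of abelian schemes}
We begin with a second source of flexibility, which involves no hypothesis on the special fibers beyond smoothness.

\begin{proposition}\label{alb}
Let $X$ be smooth over $A_0$ with a section $P$, and let $A'$ be an abelian scheme over $A_0$. Let
$$X_\bQ\stackrel{\pi}{\longrightarrow}Y\stackrel{a}{\longrightarrow}A'_\bQ$$
be morphisms, with $Y$ a projective variety and $\pi$ smooth at $P$. Assume that $\pi(P)$ is an isolated point of $a^{-1}(0)$, and that $a(Y)_{\overline\bQ}$ contains no nonzero abelian subvariety. Let $S$ be local coordinates on $Y$ at $\pi(P)$, and put $y=(\phi^iS)_{i\leq r}$. Then $\bQ[[y]]\subset\widehat R^r(X)$ for large $r$.
\end{proposition}

The characteristic polynomial of Frobenius is used below as in \cite{frob}. The argument for the Claim is that of Pink and R\"ossler \cite{PR}, which derives from Hrushovski's proof of the Manin--Mumford conjecture.

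\medskip
{\it Proof}. We may assume $A'\neq0$. Fix $p=p_k$, and let $\chi=\sum_{j=0}^mc_jx^j$ be the characteristic polynomial of Frobenius on $\overline{A'}$. For $s\geq m$ define
$$h_s:A'^{\,s+1}\ra A'^{\,s+1-m},\qquad h_s(x_0,\ldots,x_s)=\Big(\sum_jc_jx_{n+j}\Big)_{0\leq n\leq s-m}.$$

\noindent{\it Claim. For large $s$, the origin is isolated in $a(Y)^{s+1}\cap h_s^{-1}(0)$.}

We work over $\overline\bQ$. A solution of the recurrence is determined by its first $m$ terms. So these intersections are identified with a decreasing sequence of closed subsets of $A'^{\,m}$, which stabilizes to a set $Z$. We have $\sigma(Z)\subset Z$, where $\sigma$ is the companion endomorphism of $\chi$. The roots of $\chi$ have absolute value $\sqrt p$, so $\sigma$ and all $\sigma^b-1$, $b\geq1$, are isogenies.

Consider the components of $Z$ through $0$ that have the largest dimension. The map $\sigma$ sends this finite set of components to itself. Hence one of them, $Z'$, satisfies $\sigma^b(Z')=Z'$ for some $b\geq1$. Let $B'$ be the connected stabilizer of $Z'$; it is stable under $\sigma^b$. By Ueno's theorem \cite{ueno}, $Z'/B'$ is a point or is of general type. A surjective self-map of a variety of general type has finite order. So a power of $\sigma^b$ is the identity on $Z'/B'$, and this forces $Z'/B'$ to be a point.

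Thus $Z'$ is an abelian subvariety. Its projections to the factors are abelian subvarieties contained in $a(Y)$, so $Z'=0$. This proves the claim.

\medskip
Let $U$ be an affine open neighborhood of the zero section of $A'^{\,s+1-m}$ over $\bZ_p$. Let $U'\subset Y_{\bQ_p}^{s+1}$ be the preimage of $U_{\bQ_p}$. The map $U'\ra U_{\bQ_p}$ is proper, and $(\pi(P),\ldots,\pi(P))$ is isolated in its fiber. By Zariski's main theorem, $U'\ra{\rm Spec}\,\cO(U')$ is an isomorphism near that point. So $\cO(U')$ contains local coordinates there.

By the N\'eron property, $a\pi$ extends to a map $X\ra A'$. Compose $(\pi_0,\ldots,\pi_s)$ with this map and with $h_s$. The resulting morphism on $J^s(X)$ is zero modulo $p$, by (J3) and the identity $\chi(F)=0$. Hence it factors through $\widehat U$. The generic fiber of $J^s(X)$ is therefore mapped into $U'$, and the elements of $\cO(U')$ pull back to $\cO(J^s(X))[1/p]$.

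Let $V_k\subset B^r_k(X)[1/p_k]$ be the closed subalgebra of functions whose expansions involve only $y$. We have shown that, for large $r$, every finite part of a series in $y$ is realized in $V_k$. Apply Lemma \ref{approx} to the coefficients of the monomials in $y$, and conclude as in the proof of Theorem \ref{LG}. \qed

\medskip
Now let $X$ be a smooth closed subscheme of an abelian scheme $A$ over $A_0$, translated so that $P=0$. Let $B$ be the connected stabilizer of $X_\bQ$, and let $Y=X_\bQ/B\subset A_\bQ/B$ be the base of the Ueno fibration. Both $B$ and $A_\bQ/B$ extend to abelian schemes over $A_0$.

Choose a homomorphism $\beta:A\ra B$ that restricts to multiplication by a nonzero integer $c$ on $B$. The resulting map $X_\bQ\ra Y\times B_\bQ$ is \'etale. Hence $\mathcal F^r(X)=\bQ[[y,z]]$, where $y$ comes from $Y$ as above, and $z$ consists of the logarithmic coordinates of $B$. Let $\psi=\psi(z)$ be a basis for the $\dP$-characters of order $r$ of $B$.

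\begin{theorem}\label{ueno}
With this notation:
\begin{enumerate}
\item If $Y_{\overline\bQ}$ contains no nonzero abelian subvariety, then $\widehat R^r(X)=\bQ[[y,\psi]]$ for large $r$.
\item The conditions of Theorem \ref{LG} hold for some $r$ if, and only if, $X_{\overline\bQ}$ contains no nonzero abelian subvariety.
\end{enumerate}
\end{theorem}

By a theorem of Kawamata \cite{kawamata}, the translates of nonzero abelian subvarieties contained in $Y$ fill a proper closed subset. So the hypothesis of (1) holds whenever $P$ is chosen outside a proper closed subset of $X_\bQ$.

\medskip
{\it Proof}. In (1), the inclusion $\supset$ follows from Proposition \ref{alb} and from pulling $\psi$ back by $\beta$. For the other inclusion, note that the action of $B$ on $X_\bQ$ extends to $X$ by flatness. For $f\in R^r(X)$, consider the $\dP$-function $f(b+x)$ on $B\times X$. Its expansion is $f_0(y,z+cz')$, where $z'$ are the coordinates of the first factor. Its slices with respect to $(y,z)$ lie in $\bQ\otimes R^r(B)$. By Theorem \ref{abelian}, they are power series in $\psi(z')$. Setting $z=0$, we find that $f_0(y,cz')\in\bQ[[y,\psi(z')]]$, as required.

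In (2), sufficiency is the case $B=0$ of (1). For necessity, suppose that $X$ has enough $\delta_p$-functions of order $s$ and contains a nonzero abelian subvariety $B'$. All endomorphisms of $A$ are defined over $K$, because its prime-to-$p$ torsion points are. So $B'$ is defined over $K$, and it extends to an abelian scheme over $W$ that maps to $X_W$. The differentials of the elements of $\cO(J^s(B'))$ then span the cotangent space at $0$.

By Lemma \ref{linear}, a component $\ell(T)$ of the logarithm of $B'$ is the expansion of an element of $\cO(J^s(B'))[1/p]$. The affine open sets containing the zero section cover $B'$. By Lemma \ref{descent} with $j=0$, our element therefore comes from $\cO(\widehat{B'})[1/p]=K$. This is a contradiction. \qed

\subsection{Dirac decompositions}
Following \cite[Definition 4.1]{laplace}, a $\dP$-function $f$ has a {\it Dirac decomposition} if, for each $k$, it can be written as $f_k=\overline\eta_k\eta_k$, where $\eta_k\in\cO(J^s_{p_k}(X))$ for some $s$ and $\overline\eta_k\in\bZ_{p_k}[\phi_{p_l}:l\neq k]$. For a regular $1$-form $\omega$ on a smooth projective $X_\bQ$, let $\int\omega\in\bQ[[T]]$ be its formal primitive vanishing at $P$.

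\begin{theorem}\label{dirac}
Let $X$ be smooth and projective over $A_0$, with a section $P$.
\begin{enumerate}
\item If $f$ has a Dirac decomposition, then $f_0=c+\sum_i\phi^i\int\omega_i$, with $c\in A_0$ and $\omega_i\in H^0(X_\bQ,\Omega^1)$.
\item There is a nonconstant $\dP$-function with a Dirac decomposition if, and only if, $H^0(X_\bQ,\Omega^1)\neq0$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Every smooth projective curve of genus at least $2$ over $A_0$ with a section has a nonconstant $\dP$-function with a Dirac decomposition.
\end{corollary}

{\it Proof of Theorem \ref{dirac}}. Let $i\neq i'$. Since $d\geq2$, there is a $k$ for which $i$ and $i'$ lie on different $k$-lines. The function $f_k$ is a sum of functions that each depend on a single $k$-line. So no monomial of $f_0$ involves both $T_i$ and $T_{i'}$. Thus $f_0=c+\sum_iH_i(T_i)$, where $H_i\in\bQ[[T]]$ has no constant term.

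Fix $i$, and put $p=p_1$, $s=r_1$, $j=i_1$. Let $g$ be the restriction of $f_1$ to the factor $J^s(X)$ of (\ref{rows}) that contains $i$. Let $U$ be an affine open set of $X_{\bZ_p}$, containing $P$, on which $\Omega^1$ has a basis $(\alpha_\nu)$. The component of $dg$ in $\pi_j^*\Omega^1$ is $\sum g_\nu\pi_j^*\alpha_\nu$, with $g_\nu\in\cO(J^s(U))[1/p]$. Its expansion is $dH_i(\phi^jT)$. By Lemma \ref{descent}, $dH_i$ is the expansion of an element of $H^0(\widehat U,\Omega^1)[1/p]$.

Finitely many such $U$ cover $X_{\bZ_p}$, and these forms agree on overlaps because they have the same expansion. By formal GAGA, $dH_i$ is the expansion of a form in $H^0(X_\bQ,\Omega^1)\otimes\bQ_p$. The expansion map is injective and defined over $\bQ$, and $dH_i$ has rational coefficients. So this form is defined over $\bQ$. This proves (1), and the necessity in (2).

For the sufficiency, we follow the construction for elliptic curves in \cite{laplace}, with the one prime characters of \cite{frob}. The Albanese variety of $X_\bQ$ has good reduction, so the Albanese map extends to a map $a:X\ra A$ to an abelian scheme, with $a(P)=0$. Let $\ell$ be the formal primitive of a nonzero invariant form on $A$ over $A_0$. The terms of degree $n$ of $\ell$ have denominators dividing $n$.

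Let $\chi_k=\sum c_jx^j$ be the characteristic polynomial of Frobenius at $p_k$, and let $s=2\dim A_\bQ$. The map $h_k=\sum c_j(a\circ\pi_j)$ on $J^s_{p_k}(X)$ is zero modulo $p_k$. Hence $\eta_k=\ell\circ h_k$ converges in $\cO(J^s_{p_k}(X))$. The functions $f_k=\prod_{l\neq k}\chi_l(\phi_{p_l})\,\eta_k$ all have the expansion
$$\prod_{l=1}^d\chi_l(\phi_{p_l})\,(\ell\circ a).$$
This series is rational. It is nonconstant, because the $\phi^i(\ell\circ a)$ are nonconstant series in disjoint sets of variables. \qed

\subsection{Fermat surfaces}
Let $n\geq2$ be prime to $p_1\cdots p_d$. Let $X\subset\bP^3$ be the surface $x^n-y^n=z^n-w^n$ over $A_0$. It is of general type for $n\geq5$.

\begin{theorem}\label{fermat}
For every $p\in\cP$ and every $s$, we have $\cO(J^s_p(X))=\bZ_p$. Consequently $R^\infty(X)=A_0$, for any choice of section.
\end{theorem}

{\it Proof}. The second assertion follows from the first by taking slices in (\ref{rows}). For the first we work over $W$. We expand at $P=(0:0:1:1)$, in the coordinates $T=(x,y)$ of the chart $w=1$. The $n$ lines $C_\zeta=\{x=\zeta y,\ z=w\}$, $\zeta^n=1$, lie on $X$ and pass through $P$. They are permuted by Frobenius. By adjunction, their conormal bundles are $\cO(n-2)$.

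Let $f\in\cO(J^s(X))$, and fix $j$. Write the expansion of $f$ as $\sum_MH_M(\phi^jT)\,M$, where $M$ runs over the monomials in the other variables and $H_M\in K[[x,y]]$. Let $\mathcal E^N$ be the bundle of principal parts of order $N$ on $X$.

\medskip
\noindent{\it Claim. For all $M$, $N$ and $\zeta$, the $N$-jet of $H_M$ along $C_\zeta$ is the expansion at $P$ of a global section of $\mathcal E^N|_{C_\zeta}$ over $K$.}

Differentiate $f$ up to order $N$ in each of the $s+1$ groups of variables. By \S\ref{pj}, the derivatives form a section of $\bigotimes_t\pi_t^*\mathcal E^N$, with $p$ inverted. Restrict it to $J^s(C)$, where $C$ is the line whose $j$-th Frobenius twist is $C_\zeta$. By Lemma \ref{line}, the restriction is a finite sum of tensor products of global sections on the twists of $C$. Evaluate the factors with $t\neq j$ at $P$, and take the coefficient of $M$. This proves the claim for $N\geq\deg M$, and hence for all $N$.

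\medskip
Suppose that $H=H_M-H_M(0)$ is nonzero, and let $\mu\geq1$ be its order at $P$. Let $m_\zeta$ be the exponent of $x-\zeta y$ in $H$. Clearly
$$\sum_\zeta m_\zeta\leq\mu.$$

The $m_\zeta$-jet of $H$ along $C_\zeta$ lies in the $m_\zeta$-th power of the conormal bundle, which is a subbundle of $\mathcal E^{m_\zeta}|_{C_\zeta}$. By the claim, the restriction of $H/(x-\zeta y)^{m_\zeta}$ to $C_\zeta$ therefore represents a nonzero global section of $\cO((n-2)m_\zeta)$. It vanishes at $P$ to order at most $(n-2)m_\zeta$. Hence $\mu\leq(n-1)m_\zeta$.

Summing over $\zeta$ gives $n\mu\leq(n-1)\mu$, which is absurd. So every $H_M$ is constant, and the expansion of $f$ does not involve $\phi^jT$. As $j$ was arbitrary, $f$ is constant. \qed

\subsection{Modular forms}
Assume that $2,3\notin\cP$. Let $X={\rm Spec}\,A_0[a_4,a_6,\Delta^{-1}]$, where $\Delta=4a_4^3+27a_6^2$. Let $P$ be a section with $a_4(P)a_6(P)\neq0$. For $w=\sum_{i\leq r}w_i\phi^i\in\bZ[\phi_{p_1},\ldots,\phi_{p_d}]$, put $\lambda^w=\prod\phi^i(\lambda)^{w_i}$. Let $M_k(w)$ be the module of all $g\in B_k^r(X)$ that satisfy
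$$g(\lambda^4a_4,\lambda^6a_6)=\lambda^wg(a_4,a_6)$$
in $B_k^r(\bG_m\times X)$. A {\it $\dP$-modular form of weight $w$ and order $r$} is a $\dP$-function that lies in $\prod_kM_k(w)$. This makes precise the notion proposed in \cite[Remark 4.4]{laplace}, with the homogeneity condition of the one prime theory \cite{book}.

\begin{theorem}\label{modular}
There is a nonzero $\dP$-modular form of weight $w$ and order $r$ if, and only if, $w$ is divisible modulo $2$ by $\prod_k(\phi_{p_k}-1)$. In that case such forms are dense in $\prod_kM_k(w)$.
\end{theorem}

{\it Proof}. The elements $\phi_{p_k}-1$ are distinct primes in $\bF_2[\phi_{p_1},\ldots,\phi_{p_d}]$. So the condition says that, for every $k$, the sum of the $w_i$ over each $k$-line is even.

Let $Y\subset X$ be the smooth affine curve $\Delta=\Delta(P)$. The action map $\bG_m\times Y\ra X$ is an \'etale $\mu_{12}$-torsor. By (J1), the induced map of the spaces in (\ref{rows}) is a torsor under $\Gamma=\mu_{12}^{N_k}$. So restriction to $Y$ identifies $M_k(w)$ with the eigenspace of $\Gamma$ in $B^r_k(Y)$ for the character $\gamma\mapsto\gamma^w$.

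In the generic fiber, the stabilizer of $P^r$ in $\Gamma$ is $\{\pm1\}^{N_k}$, and this subgroup acts trivially on the whole space. The character is trivial on it exactly when all sums over $k$-lines are even. If some sum is odd, then $M_k(w)=0$, and so every $\dP$-modular form of weight $w$ has expansion $0$.

Suppose that all the sums are even. Extend scalars to $\bQ_{p_k}(\mu_{12})$, and prescribe a jet of finite order at $P^r$. Since $Y$ is affine, there is a function with this jet that vanishes to the same order at the other points of the orbit of $P^r$. Its projection to the eigenspace has the prescribed jet, up to a nonzero constant. So the coefficients of the expansion along $Y$ are linearly independent forms on $M_k(w)[1/p_k]$.

In local coordinates coming from $\bG_m\times Y$, the expansion of $g\in M_k(w)$ is $\lambda^w$ times its expansion along $Y$. The series $\lambda^w$ is rational and independent of $k$. Lemma \ref{approx} now gives the density, and in particular the existence of nonzero forms. \qed

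\section{Final remarks and questions}

\begin{remark}
For smooth projective curves the picture is as follows. In genus $0$ we have $R^\infty(X)=A_0$, by Lemma \ref{line}. In genus $1$ every equation is a power series in linear ones. In genus at least $2$ the equations are dense from order $e$ on. The dependence on the base point differs as well. The Laplacian of an ordinary elliptic curve can be continued only along torsion points \cite[Theorem 3.8]{laplace}, while in higher genus a dense set of equations can be continued along every section.
\end{remark}

\begin{remark}
General complete intersections in projective space of large multidegree, and of codimension at least their dimension, have ample cotangent bundle \cite{BD,xie}. Take one of dimension at least $2$ over $\bQ$, with a rational point. If $\cP$ avoids a finite set of primes, Corollary \ref{dense} applies to it. It has no regular $1$-forms, so by Theorem \ref{dirac} none of its nonconstant $\dP$-functions has a Dirac decomposition.
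\end{remark}

\begin{remark}
We do not know a geometric characterization of the smooth projective $X$ with $R^\infty(X)\neq A_0$. By Theorem \ref{fermat}, being of general type is not sufficient. We also do not know whether nonconstant $\delta_{p_k}$-functions at each prime always give rise to a nonconstant $\dP$-function, since Theorem \ref{LG} needs a full set of local coordinates. The equations with an additional geometric variable, proposed in \cite[Remark 4.5]{laplace}, are not treated here.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BPS} A. Bertapelle, E. Previato, A. Saha, {\it Arithmetic jet spaces}, J. Algebra 623 (2023), 127--153.

\bibitem{borger} J. Borger, {\it The basic geometry of Witt vectors, II: Spaces}, Math. Ann. 351 (2011).

\bibitem{forms} J. Borger, A. Buium, {\it Differential forms on arithmetic jet spaces}, arXiv:0908.2512.

\bibitem{BD} D. Brotbek, L. Darondeau, {\it Complete intersection varieties with ample cotangent bundles}, Invent. Math. 212 (2018).

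\bibitem{char} A. Buium, {\it Differential characters of abelian varieties over $p$-adic fields}, Invent. Math. 122 (1995), 309--340.

\bibitem{pjets} A. Buium, {\it Geometry of $p$-jets}, Duke Math. J. 82 (1996).

\bibitem{frob} A. Buium, {\it Differential characters and characteristic polynomial of Frobenius}, J. reine angew. Math. 485 (1997).

\bibitem{book} A. Buium, {\it Arithmetic Differential Equations}, Math. Surveys Monogr. 118, AMS, 2005.

\bibitem{calc} A. Buium, {\it Differential calculus with integers}, arXiv:1308.5194.

\bibitem{BM} A. Buium, L. E. Miller, {\it Purely arithmetic PDE's over a $p$-adic field I: $\delta$-characters and $\delta$-modular forms}, arXiv:2103.16627.

\bibitem{BSa} A. Buium, A. Saha, {\it The first $p$-jet space of an elliptic curve: global functions and lifts of Frobenius}, arXiv:1308.0578.

\bibitem{laplace} A. Buium, S. R. Simanca, {\it Arithmetic Laplacians}, Adv. Math. 220 (2009); numbering as in arXiv:0805.0256.

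\bibitem{DS} N. Dogra, A. Saha, {\it Arithmetic jet spaces and the unramified Zilber--Pink conjecture for subvarieties of abelian varieties}, arXiv:2610.17325.

\bibitem{faber} G. Faber, {\it \"Uber arithmetische Eigenschaften analytischer Funktionen}, Math. Ann. 58 (1904).

\bibitem{GR} H. Gillet, D. R\"ossler, {\it Rational points of varieties with ample cotangent bundle over function fields of positive characteristic}, arXiv:1312.6008.

\bibitem{kawamata} Y. Kawamata, {\it On Bloch's conjecture}, Invent. Math. 57 (1980).

\bibitem{MD} M. Martin-Deschamps, {\it Propri\'et\'es de descente des vari\'et\'es \`a fibr\'e cotangent ample}, Ann. Inst. Fourier 34 (1984).

\bibitem{MM} L. E. Miller, J. S. Morrow, {\it Higher dimensional geometry of $p$-jets}, arXiv:2510.00336.

\bibitem{PR} R. Pink, D. R\"ossler, {\it On Hrushovski's proof of the Manin--Mumford conjecture}, Proc. ICM (Beijing, 2002), Vol. I.

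\bibitem{serre} J.-P. Serre, {\it Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium Internacional de Topolog\'{\i}a Algebraica, Mexico, 1958.

\bibitem{ueno} K. Ueno, {\it Classification Theory of Algebraic Varieties and Compact Complex Spaces}, Lecture Notes in Math. 439, Springer, 1975.

\bibitem{xie} S.-Y. Xie, {\it On the ampleness of the cotangent bundles of complete intersections}, Invent. Math. 212 (2018).

\end{thebibliography}

\end{document}
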